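\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Reduction algebras and Weyl's inequality]
{Semisimple Hilbert modules over operator algebras,\\ and Weyl's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Muhly and Solel and of Blecher, an operator algebra is a
C$^*$-algebra exactly when its Hilbert modules are injective with constant
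one. We characterize intrinsically the algebras whose Hilbert modules are
injective with any given constant $K$. They are the algebras satisfying a
bounded form of von Neumann regularity, with the same constant. For weak*
closed algebras this condition is equivalent to Gifford's complete reduction
property, and it passes to commutants. We prove that these algebras satisfy
Weyl's eigenvalue inequality, which gives estimates along chains of submodules
that are independent of the length of the chain. We also show that their
bounded homomorphisms have closed range, and that they satisfy the
noncommutative little Grothendieck inequality.
\end{abstract}

\maketitle

\section{Introduction - Injectivity up to a constant}

Let $\A$ be an operator algebra with a contractive approximate identity
(c.a.i.). Muhly and Solel \cite{MS} proved that $\A$ is a C$^*$-algebra if and
only if every submodule of every Hilbert $\A$-module is reducing. Blecher
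\cite[Theorem 4.3]{B} added several equivalent conditions. Among them are the
1-injectivity of all Hilbert modules, and the requirement that the maximal
C$^*$-dilation preserve completely isometric inclusions. All of these
conditions are isometric. In homological algebra one usually asks only for
bounded extensions and bounded splittings, and our subject is what happens to
these characterizations when constants are allowed.

The closest earlier work is that of Gifford \cite{G1,G2}. An algebra on a
Hilbert space $H$ has the {\em complete reduction property} if every invariant
subspace of the countable multiple $H^{(\infty)}$ has an invariant topological
complement. It has the {\em total reduction property} if such complements
exist in every bounded Hilbert space representation. Amenable operator
algebras have the total reduction property \cite[Proposition 2.3.2]{G1}. So do
C$^*$-algebras, by \cite{G2} and the recently announced solution of Kadison's
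similarity problem \cite{O} (which we shall not use). Gifford conjectured that
every total reduction algebra is isomorphic to a C$^*$-algebra. He proved this
for algebras of compact operators, and Marcoux and Popov \cite{MP} proved it
for commutative algebras. However Choi, Farah and Ozawa \cite{CFO} constructed
an amenable counterexample. Thus the isomorphic form of the Muhly--Solel
theorem requires some condition other than being isomorphic to a
C$^*$-algebra. We shall identify that condition.

For $a\in M_{m,n}(\A)$ and $h\in M_{n,m}(\A)$, put
$$
e(a,h)=\begin{bmatrix}1\\ a\end{bmatrix}\begin{bmatrix}1-ha& h\end{bmatrix}
=\begin{bmatrix}1-ha&h\\ a-aha&ah\end{bmatrix},
$$
an identity being adjoined if $\A$ has none. This is an idempotent whose range
is the graph of $a$. If $\A$ is unital, then every idempotent matrix over $\A$
with that range has this form.

\begin{definition}
The regularity constant of $\A$ is
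$g(\A)=\sup_a\,\inf_h\Vert e(a,h)\Vert$,
where $a$ runs over the matrices of all sizes over $\A$. We call $\A$
boundedly regular if $g(\A)<\infty$.
\end{definition}

There is no restriction on $\Vert a\Vert$ here. So the condition says that the
equation $a=aha$ has approximate solutions with uniform bounds (see Lemma
\ref{scale}). For a C$^*$-algebra, the choice $h=(1+a^*a)^{-1}a^*$ shows that
$g(\A)=1$.

We follow the terminology of \cite{B}. A {\em Hilbert $\A$-module} is the
space of a completely contractive representation, with its column operator
space structure. All Hilbert modules and operator modules will be
nondegenerate, and all submodules closed. We write $\C$ for $C^*_{max}(\A)$,
so that $\C\otimes_{h\A}V$ is the maximal C$^*$-dilation of an operator module
$V$. A module $Z$ is {\em $K$-injective} if for any operator modules
$V_1\subset V_2$, each completely bounded module map $T:V_1\rightarrow Z$ has
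a module extension $\tilde T$ to $V_2$ with
$\Vert \tilde T\Vert_{cb}\le K\Vert T\Vert_{cb}$. For $K\ge1$ put
$$\hat K=K+\sqrt{K^2-1}\,.$$
It is well known that an idempotent $e$ on a Hilbert space satisfies
$\Vert e\Vert\le K$ if and only if $\Vert 2e-1\Vert\le \hat K$.

\begin{theorem}\label{main}
Let $\A$ be an operator algebra with c.a.i., and let $K\geq 1$. The following
are equivalent:
\begin{itemize}
\item[(i)] $g(\A)\le K$.
\item[(ii)] Every submodule of a Hilbert $\A$-module is the range of an
idempotent module map of norm at most $K$.
\item[(iii)] $B(N,H)$ is $K$-injective for every Hilbert $\A$-module $H$ and
Hilbert space $N$.
\item[(iv)] Every Hilbert $\A$-module is $K$-injective.
\item[(v)] For all operator $\A$-modules $V_1\subset V_2$, the canonical map
$\C\otimes_{h\A}V_1\rightarrow\C\otimes_{h\A}V_2$ is bounded below by $1/K$ at
every matrix level.
\item[(vi)] The commutant of $\A$ on every Hilbert $\A$-module has regularity
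constant at most $K$.
\item[(vii)] For every chain $0=V_0\subset V_1\subset\cdots\subset V_n=H$ of
Hilbert $\A$-modules, and all $t_1,\dots,t_n\in[-1,1]$, there is a module map
$u$ on $H$ with $\Vert u\Vert\le\hat K$ and $(u-t_i)V_i\subset V_{i-1}$ for
each $i$.
\end{itemize}
These conditions hold with $K=1$ if and only if $\A$ is a C$^*$-algebra.
\end{theorem}

Condition (ii) is the case $n=2$, $t=(1,-1)$ of (vii). Splitting a chain one
step at a time gives bounds which grow with $n$. The content of (vii) is that
nothing at all is lost. It is the dual form of Weyl's eigenvalue inequality,
and the difficulty in proving it is that we have no involution, no singular
values and no determinant.

In \S2 we treat weak* closed algebras. There bounded regularity is equivalent
to the complete reduction property, and an algebra with this property has the
same constant as its commutant. In \S3 we prove Weyl's inequality, and in \S4
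we deduce Theorem \ref{main}. In \S5 we extend three classical theorems about
C$^*$-algebras to boundedly regular algebras.

One question should be mentioned at the outset, since it motivated this work
and we do not settle it. Is every weak* closed unital algebra with the
complete reduction property similar to a von Neumann algebra
\cite[\S4.1]{G1}? We prove several statements which a positive answer would
imply, up to the values of the constants. We assume no traces, compact
operators, amenability or separability.

For vectors $\zeta,\kappa$ we write $\omega_{\zeta,\kappa}$ for the functional
$x\mapsto\langle x\zeta,\kappa\rangle$. Square brackets around a set of
vectors denote its closed span. The following lemma is obtained by applying
the definition to $a/t$.

\begin{lemma}\label{scale}
Let $g(\A)<K$ and $t>0$. For each matrix $a$ over $\A$ there is a matrix $h$
over $\A$ with
$$\Vert h\Vert\le K/t,\qquad \Vert a-aha\Vert\le Kt,\qquad
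\Vert ah\Vert\le K,\qquad\Vert 1-ha\Vert\le K .$$
\end{lemma}

\section{Weak* closed algebras and their commutants.}

In this section and the next, $\M$ is a weak* closed subalgebra of $B(H)$
containing the identity. By compactness the infimum in the definition of
$g(\M)$ is attained, so that Lemma \ref{scale} holds with $K=g(\M)$ too.

Let $k(\M)$ be the least $K\ge 1$ such that every $\M$-invariant subspace of
$H^{(\infty)}$ is the range of an idempotent of norm at most $K$ commuting
with $\M$. This is Gifford's projection constant. As he observed, it is finite
exactly when $\M$ has the complete reduction property. Indeed, a module
projection onto a direct sum of submodules compresses to module projections
onto the summands.

\begin{lemma}\label{dense}
Let $\M_0$ be a weak* dense subspace of $\M$. Suppose that for every matrix
$a$ over $\M_0$ there is a matrix $h$ over $\M$ with
$\Vert e(a,h)\Vert\le K$. Then $g(\M)\le K$.
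\end{lemma}

\begin{proof}
Let $a$ be a matrix over $\M$. By convexity there is a net $(a_\lambda)$ over
$\M_0$, not necessarily bounded, with $a_\lambda\rightarrow a$ and
$a_\lambda^*\rightarrow a^*$ strongly. Take idempotents $e_\lambda$ over $\M$
of norm at most $K$ onto the graphs of the $a_\lambda$, and let $e$ be a weak*
cluster point. Each $e_\lambda$ fixes the vectors $(\zeta,a_\lambda\zeta)$,
and $e_\lambda^*$ kills the vectors $(-a_\lambda^*\kappa,\kappa)$. These
vectors converge in norm. So $e$ fixes the graph of $a$, and $e^*$ kills its
orthogonal complement. Hence $e$ is an idempotent onto that graph.
\end{proof}

Applying this to finitely supported matrices gives
$g(\M\bar\otimes B(\ell^2(I)))\le g(\M)$ for every set $I$.

\begin{lemma}\label{range}
Let $g(\M)\le K$, and let $d$ be a matrix over $\M$. There is a net
$(h_\lambda)$ of matrices over $\M$ such that $h_\lambda d$ converges weak* to
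an idempotent $p$ with $\ker p=\ker d$, and $dh_\lambda$ converges weak* to an
idempotent $q$ with $\ran q=\overline{\ran d}$ and $\Vert q\Vert\le K$.
\end{lemma}

\begin{proof}
Let $t\rightarrow0$ in Lemma \ref{scale}, and pass to a subnet along which
both products converge. Then $dp=d=qd$. Also $p$ kills $\ker d$, and
$\ran q\subset\overline{\ran d}$. The assertions follow.
\end{proof}

Gifford makes systematic use of the complements of graphs of operators in
$\M'$. We need graphs of operators in $\M$ itself. These are not
$\M$-invariant, and we reach them by duality.

\begin{proposition}\label{gk}
$g(\M)\le k(\M)$.
\end{proposition}

\begin{proof}
Suppose that $K=k(\M)<\infty$. Let $a$ be a matrix over $\M$, and let
$e=e(a,0)$, an idempotent in $\N=M_r(\M)$ say. The idempotents in $\N$ with
the same range form the coset $e+e\N(1-e)$. By the Hahn--Banach theorem, it is
enough to show that $|\psi(e)|\le K$ whenever $\psi\in\N_*$ vanishes on
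$e\N(1-e)$ and $\Vert\psi\Vert<1$.

Write $\psi=\omega_{\zeta,\kappa}$, with $\zeta,\kappa$ in the unit ball of
${\mathbb C}^r\otimes H^{(\infty)}$. The subspace $F=[\N(1-e)\zeta]$ has the
form ${\mathbb C}^r\otimes F_0$ with $F_0$ invariant under $\M$. So $F$ is the
range of an idempotent $f$ commuting with $\N$, with $\Vert f\Vert\le K$ and
hence $\Vert 1-f\Vert\le K$. By hypothesis $e^*\kappa\perp F$. Also
$(1-e)(1-f)\zeta=(1-f)(1-e)\zeta=0$. Therefore
$$\psi(e)=\langle e(1-f)\zeta,\kappa\rangle=\langle(1-f)\zeta,\kappa\rangle ,$$
which has modulus at most $K$.
\end{proof}

For the other direction we use an approximate form of the equational
criterion, familiar from ring theory, for the vanishing of an element of a
module tensor product.

\begin{proposition}\label{kg}
Suppose that $g(\M)\le K$, and let $I$ be any set. Every $\M'$-invariant
subspace of $H\otimes\ell^2(I)$ is the range of an idempotent in
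$\M\bar\otimes B(\ell^2(I))$ of norm at most $K$. Moreover $\M''=\M$.
\end{proposition}

\begin{proof}
We first prove the following.
\begin{itemize}
\item[$(*)$] If $\M'\zeta\perp\kappa$ and $\epsilon>0$, then there is $x\in\M$
with $\Vert x\Vert\le K$, $\Vert x\zeta-\zeta\Vert\le K\epsilon$ and
$\Vert x^*\kappa\Vert\le K\epsilon$.
\end{itemize}
The commutant $\M'$ is the annihilator in $B(H)$ of the functionals
$\omega_{b\xi,\eta}-\omega_{\xi,b^*\eta}$, for $b\in\M$ and $\xi,\eta\in H$.
So $\omega_{\zeta,\kappa}$ lies in their closed span. Thus we have an identity
on $B(H)$, with finite sums,
\begin{equation}\label{rel}
\omega_{\zeta,\kappa}+\sum_l\omega_{\zeta_l,\kappa_l}
=\sum_i\bigl(\omega_{b_i\xi_i,\eta_i}-\omega_{\xi_i,b_i^*\eta_i}\bigr),
\end{equation}
in which $\sum\Vert\zeta_l\Vert^2<\epsilon^2$ and
$\sum\Vert\kappa_l\Vert^2<\epsilon^2$. For $t>0$ form the columns
\begin{align*}
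Y&=\bigl(\kappa,\ (\kappa_l)_l,\ (t\eta_i)_i,\ (tb_i^*\eta_i)_i\bigr),\\
X&=\bigl(\zeta,\ (\zeta_l)_l,\ 0,\ 0\bigr),\\
X'&=\bigl(0,\ 0,\ (t^{-1}b_i\xi_i)_i,\ (-t^{-1}\xi_i)_i\bigr)
\end{align*}
in $H^m$ say. Choose $t$ so small that the entries of $Y$ after the first have
total $\ell^2$ norm less than $\epsilon$.

Let $c$ be the block column $(0,0,{\rm diag}(b_i),-1)$ over $\M$. Then
$X'\in\ran c$ and $c^*Y=0$. Let $s\in M_m({\mathbb C})$ be the orthogonal
projection onto $\{\lambda:\sum_j\bar\lambda_jY_j=0\}$. Then $s^*Y=0$.
Identity (\ref{rel}) says that $\sum_j\omega_{X_j-X_j',Y_j}=0$. Testing this
on rank one operators gives $s(X-X')=X-X'$. So the matrix $d=[\,s\ \ c\,]$
satisfies $X\in\ran d$ and $d^*Y=0$. The idempotent $q$ of Lemma \ref{range}
then satisfies $qX=X$ and $q^*Y=0$. Its top left entry $x$ has the properties
in $(*)$.

For the first assertion we may replace $\M$ by $\M\bar\otimes B(\ell^2(I))$.
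So let $V\subset H$ be invariant under $\M'$. We may apply $(*)$ to
$\M\otimes 1$ on $H^r$, whose commutant is $M_r(\M')$, with arbitrary
$\zeta\in V^r$ and $\kappa\in(V^\perp)^r$. By compactness there is $x\in\M$
with $\Vert x\Vert\le K$, such that $x$ fixes $V$ and $x^*$ kills $V^\perp$.
This is an idempotent onto $V$.

Finally let $a\in\M''$ with $\Vert a\Vert<1/K$. Its graph is $\M'$-invariant,
so some $e(a,h)$ of norm at most $K$ has all its entries in $\M$. Since
$\Vert ah\Vert<1$, we have $a=(1-ah)^{-1}(a-aha)\in\M$.
\end{proof}

\begin{theorem}\label{dual}
We have $g(\M)=k(\M)$. Thus $\M$ has the complete reduction property if and
only if it is boundedly regular. In that case $\M'$ has the complete reduction
property too, and $k(\M')=k(\M)$.
\end{theorem}

\begin{proof}
By Proposition \ref{gk} we may assume that $g(\M)<\infty$. Then $\M=\M''$, and
the two propositions, applied to $\M$ and to $\M'$, give
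$$g(\M)\le k(\M)=k(\M'')\le g(\M')\le k(\M')\le g(\M). \qedhere$$
\end{proof}

\noindent{\bf Remark.} The double commutant theorem for complete reduction
algebras is due to Gifford \cite{G1,G2}. Here it is obtained from the
intrinsic hypothesis $g(\M)<\infty$.

\section{Weyl's inequality.}

Let $d$ be an upper triangular scalar matrix. The functional
$\psi(x)={\rm tr}(dx)$ vanishes on the strictly upper triangular matrices, and
its values on the diagonal matrix units are the eigenvalues of $d$. Weyl's
inequality \cite{W} bounds the sum of their moduli by $\Vert\psi\Vert$. This
formulation makes sense in any weak* closed algebra.

Let $e_1,\dots,e_n\in\M$ be idempotents with sum $1$ and with $e_ie_j=0$ for
$i\ne j$. No bound is assumed on their norms. We say that $\psi\in\M_*$ is
{\em triangular} for this ordered system if $\psi(e_i\M e_j)=0$ whenever
$i<j$.

\begin{theorem}\label{weyl}
Suppose that $g(\M)\le K$, and that $\psi\in\M_*$ is triangular for
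$e_1,\dots,e_n$. Then
$$\sum_{i=1}^n|\re\psi(e_i)|\le\hat K\Vert\psi\Vert
\qquad\mbox{and}\qquad
\sum_{i=1}^n|\psi(e_i)|\le\frac{\pi}{2}\hat K\Vert\psi\Vert .$$
\end{theorem}

The proof combines two classical devices. We split each diagonal block into a
negative and a positive part by minimizing a modular function, as in the Hahn
decomposition or the Harder--Narasimhan filtration. We then move all the
positive parts to the front, in the way that one reorders a Schur form by
solving Sylvester equations. We can solve these equations only approximately,
and with no control on the norms of the solutions. This turns out to be
enough.

Assume that $g(\M)\le K$ for the rest of this section. By Proposition
\ref{kg}, the ranges of idempotents in $\M$ are exactly the $\M'$-invariant
subspaces. They form a complete lattice ${\mathcal L}$, and each of them is
the range of an idempotent in $\M$ of norm at most $K$. For
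$V\in{\mathcal L}$ put
$$\Z(V)=\{z\in\M:\ran z\subset V\subset\ker z\}.$$
We call $V$ {\em $\psi$-invariant} if $\psi$ vanishes on $\Z(V)$. Two
idempotents onto $V$ differ by an element of $\Z(V)$. So for $\psi$-invariant
$V$ we may define $\tau(V)=\psi(e)$, where $e\in\M$ is any idempotent onto
$V$. Choosing $\Vert e\Vert\le K$ gives
\begin{equation}\label{two}
|2\tau(V)-\psi(1)|\le\hat K\Vert\psi\Vert .
\end{equation}

If $p\in\M$ is an idempotent, then $p\M p$, acting on $pH$, is boundedly
regular: replace $h$ by $php$ in the definition. So these notions apply also
to the restriction of $\psi$ to $p\M p$. If $q$ is a second idempotent, we
call $x\in q\M p$ an {\em intertwiner from $p$ to $q$} if
$$\psi(yx)=\psi(xy)\qquad\mbox{for all } y\in p\M q .$$

\begin{lemma}\label{inter}
Let $x$ be an intertwiner from $p$ to $q$. Then $pH\cap\ker x$ is
$\psi$-invariant relative to $p\M p$, and $\overline{\ran x}$ is
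$\psi$-invariant relative to $q\M q$. Moreover, computing $\tau$ in these two
corners,
$$\psi(p)-\tau(pH\cap\ker x)=\tau(\overline{\ran x}).$$
\end{lemma}

\begin{proof}
Take $(h_\lambda)$ for $x$ as in Lemma \ref{range}, and put
$y_\lambda=ph_\lambda q$. Then $y_\lambda x$ converges to an idempotent
$p_1\in p\M p$ with kernel $\ker x$. Also $xy_\lambda$ converges to an
idempotent $q_1\in q\M q$ onto $\overline{\ran x}$. The intertwining relation
gives $\psi(p_1)=\psi(q_1)$. This is the stated formula, once invariance is
checked.

Suppose that $z\in p\M p$ and $\ran z\subset pH\cap\ker x\subset\ker z$. Then
$z=zp_1$, so that
$\psi(z)=\lim\psi(zy_\lambda x)=\lim\psi(xzy_\lambda)=0$. Suppose that
$z\in q\M q$ and $\ran z\subset\overline{\ran x}\subset\ker z$. Then $z=q_1z$,
so that $\psi(z)=\lim\psi(xy_\lambda z)=\lim\psi(y_\lambda zx)=0$.
\end{proof}

\begin{lemma}\label{hahn}
The function $\re\tau$ attains its minimum on the $\psi$-invariant subspaces,
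and there is a largest subspace at which it does so.
\end{lemma}

\begin{proof}
Let $V,W$ be $\psi$-invariant. Put $U=V\cap W$ and $X=V\vee W$, and write
$e_V$, and so on, for idempotents in $\M$ onto these subspaces.

Apply Lemma \ref{range} to the column with entries $1-e_V$ and $1-e_W$, whose
kernel is $U$. It shows that each $z\in\Z(U)$ is a weak* limit of elements
$$zh'(1-e_V)+zh''(1-e_W)\in\Z(V)+\Z(W).$$
Likewise, using the row $[\,e_V\ \ e_W\,]$, each $z\in\Z(X)$ is a weak* limit
of elements $e_Vh'z+e_Wh''z\in\Z(V)+\Z(W)$. So $U$ and $X$ are
$\psi$-invariant.

Next we show that
\begin{equation}\label{mod}
\tau(V\vee W)+\tau(V\cap W)=\tau(V)+\tau(W).
\end{equation}
We may assume that $e_U=e_Ue_V$ and $e_W=e_We_X$. Then $p=e_V-e_U$ and
$q=e_X-e_W$ are idempotents. The operator $x=qp$ is one-to-one on $pH$ and has
dense range in $qH$. If $y\in p\M q$, then $y(1-p)\in\Z(V)$ and
$(1-q)y\in\Z(W)$. Hence
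$$\psi(yx)=\psi(yp)=\psi(y)=\psi(qy)=\psi(xy).$$
By Lemma \ref{inter} we have $\psi(p)=\psi(q)$, which is (\ref{mod}).

Now let $(V_\lambda)$ be a monotone net of $\psi$-invariant subspaces with
limit $V$. Choose idempotents $e_\lambda$ onto $V_\lambda$ of norm at most
$K$. Every weak* cluster point of $(e_\lambda)$ is an idempotent onto $V$. If
$z\in\Z(V)$, then $z$ is a cluster point of the elements
$e_\lambda z\in\Z(V_\lambda)$ in the increasing case, and of the elements
$z(1-e_\lambda)\in\Z(V_\lambda)$ in the decreasing case. So $V$ is
$\psi$-invariant, and $\tau(V_\lambda)\rightarrow\tau(V)$.

By (\ref{two}), $\mu=\inf\re\tau$ is finite. Choose $V_k$ with
$\re\tau(V_k)\le\mu+2^{-k}$. By (\ref{mod}) the function $\re\tau-\mu$ is
subadditive for joins. So $W_m=\bigvee_{k\ge m}V_k$ satisfies
$\re\tau(W_m)\le\mu+2^{1-m}$, and $\bigcap_mW_m$ is a minimizer. For the same
reasons the join of all minimizers is a minimizer.
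\end{proof}

\begin{lemma}\label{swap}
Let $\psi$ be triangular for an ordered system in which $e$ immediately
precedes $f$. Suppose that there is no nonzero intertwiner from $e$ to $f$.
Given $\epsilon>0$, there are an invertible $v\in\M$ and $\psi'\in\M_*$, with
$\Vert\psi'-\psi\Vert<\epsilon$, such that:
\begin{itemize}
\item[(a)] $\psi'$ is triangular for the system obtained by interchanging $e$
and $f$, and then conjugating every term by $v$.
\item[(b)] $\psi'(vzv^{-1})=\psi(z)$ for every term $r$ of the original system
and every $z\in r\M r$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the weak* continuous functionals $x\mapsto\psi(yx)-\psi(xy)$ on
$f\M e$, for $y\in e\M f$. They form a linear space, which separates points by
hypothesis. So this space is norm dense in $(f\M e)_*$. Hence we can choose
$y$ such that the functional
$$\delta(x)=\psi(x)+\psi(yx)-\psi(xy),\qquad x\in f\M e,$$
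satisfies $\Vert e\Vert\Vert f\Vert\Vert\delta\Vert<\epsilon$. Put $v=1+y$, so
that $v^{-1}=1-y$, and define
$$\psi'(z)=\psi(z)-\delta(fze).$$
Then $\Vert\psi'-\psi\Vert<\epsilon$, however large $y$ may be. Since $fv=f$
and $v^{-1}e=e$, we have
\begin{equation}\label{conj}
\psi'(vzv^{-1})=\psi(z+yz-zy-yzy)-\delta(fze).
\end{equation}
Recall that $\psi$ vanishes on $e\M f$. If $z\in f\M e$, then the right side
of (\ref{conj}) is therefore zero. If $z$ lies in a diagonal block, it equals
$\psi(z)$. If $z$ is strictly upper triangular for the original system, then
so is $vzv^{-1}$, and $fze=0$, so the right side is zero again. These three
cases give (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Apply Lemma \ref{hahn} in each corner $e_i\M e_i$, and write $\tau_i$ for the
function $\tau$ of that corner. Let $n_i\in e_i\M e_i$ be an idempotent onto
the largest minimizer, and put $p_i=e_i-n_i$. Then $\psi$ is triangular for
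$n_1,p_1,n_2,p_2,\dots$. Comparing the minimizer with $0$ and with $e_iH$
gives $\re\psi(n_i)\le0\le\re\psi(p_i)$. Thus
\begin{equation}\label{split}
|\re\psi(e_i)|\le\re\psi(p_i)-\re\psi(n_i).
\end{equation}

We claim that for all $i$ and $j$, every intertwiner $x$ from $n_i$ to $p_j$
is zero. Put $U=n_iH\cap\ker x$ and $W=n_jH+\overline{\ran x}$. An element of
$\Z(U)\cap e_i\M e_i$ is the sum of an element of $\Z(U)\cap n_i\M n_i$ and an
element of $n_i\M p_i$. So by Lemma \ref{inter}, $U$ is $\psi$-invariant
relative to $e_i\M e_i$. Similarly $W$ is $\psi$-invariant relative to
$e_j\M e_j$. The formula in Lemma \ref{inter} becomes
$$\tau_j(W)-\psi(n_j)=\psi(n_i)-\tau_i(U).$$
The right side has real part at most zero, since $n_iH$ is a minimizer. So $W$
is a minimizer in the $j$th corner. By maximality $W=n_jH$, and so $x=0$.

We may therefore use Lemma \ref{swap} to interchange any $n_i$ with a $p_j$
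which immediately follows it. The intertwining relation involves only the
values of the functional on diagonal blocks. So by (b), the claim remains true
for the new functional and the new system, and we can repeat. Given
$\epsilon>0$, finitely many steps produce a functional $\psi'$ with
$\Vert\psi'-\psi\Vert<\epsilon$, which is triangular for a system
$p_1',p_2',\dots,n_1',n_2',\dots$ with
$$\psi'(p_i')=\psi(p_i),\qquad\psi'(n_i')=\psi(n_i).$$
The range of $p=\sum_ip_i'$ is $\psi'$-invariant. By (\ref{split}) and
(\ref{two}),
$$\sum_i|\re\psi(e_i)|\le\re\psi'(2p-1)\le\hat K(\Vert\psi\Vert+\epsilon).$$
This proves the first inequality. For the second, apply the first to
$\lambda\psi$ and average over unimodular $\lambda$.
\end{proof}

\section{Characterizations by Hilbert modules and dilations.}

We return to a norm closed algebra $\A$ with c.a.i. Let $H_u$ be the space of
the universal representation of $\C$. The weak* closure of $\A$ on $H_u$ is
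$\A^{**}$, and it contains the identity. Every Hilbert $\A$-module is
unitarily equivalent to a reducing submodule of a multiple of $H_u$
\cite[\S2]{B}.

\begin{lemma}\label{bidual}
$g(\A)=g(\A^{**})$.
\end{lemma}

\begin{proof}
Lemma \ref{dense} gives $g(\A^{**})\le g(\A)$. Conversely, fix a matrix $a$
over $\A$. As $h$ runs over the matrices over $\A$, the elements
$e(a,h)-e(a,0)$ form a linear subspace $Y$ of $X=M_r(\A^1)$, where $\A^1$ is
the unitization. For $h$ over $\A^{**}$ they lie in
$Y^{\perp\perp}\subset X^{**}$. The distances from $e(a,0)$ to $Y$ and to
$Y^{\perp\perp}$ are equal. Finally, $(\A^1)^{**}$ is $\A^{**}$ or
$\A^{**}\oplus^\infty{\mathbb C}$, and the scalar part of $e(a,h)$ has norm
one. Hence $g(\A)\le g(\A^{**})$.
\end{proof}

We shall use two facts from \cite[3.5, 3.6 and 4.1]{B}. First, a completely
bounded $\A$-module map from $V$ into an operator $\C$-module extends uniquely
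to a $\C$-module map on $\C\otimes_{h\A}V$, with the same completely bounded
norm. Second, $B(N,H)$ is 1-injective over $\C$ for every Hilbert $\C$-module
$H$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), and put $\M=\A^{**}$ on $H_u$. By Lemma \ref{bidual} and \S2 we
have $g(\M')\le K$ and $\M''=\M$. Proposition \ref{kg}, applied to $\M'$,
gives (ii) for all multiples of $H_u$, and hence for all Hilbert modules.
Conversely, (ii) gives $k(\M)\le K$, and so (i) follows from Proposition
\ref{gk} and Lemma \ref{bidual}.

(ii) $\Rightarrow$ (iii). Let $V_1\subset V_2$, and let
$T:V_1\rightarrow B(N,H)$ be a completely bounded module map. Realize $V_2$
inside some $B(L)$, with the module action given by a completely contractive
representation $\theta$ of $\A$ on $L$. By the extension and factorization
theorems for completely bounded maps (see \cite{P}), we can write
$T(v)=\alpha\pi(v)\beta$. Here $\pi$ is a $*$-representation of $B(L)$, and
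$\Vert\alpha\Vert\Vert\beta\Vert=\Vert T\Vert_{cb}$. The spaces
$W_k=[\pi(V_k)\beta N]$ are Hilbert $\A$-modules via $\pi\circ\theta$, and
$\alpha$ is a module map on $W_1$. Let $e$ be a module projection of $W_2$
onto $W_1$ with $\Vert e\Vert\le K$. Then $\tilde T(v)=\alpha e\pi(v)\beta$ is
the required extension.

For (iii) $\Rightarrow$ (iv), take $N={\mathbb C}$. For (iv) $\Rightarrow$
(ii), extend the identity map of the submodule.

(iii) $\Leftrightarrow$ (v). This is the argument of
\cite[Proposition 4.2]{B}, keeping track of the constant. Let $j$ be the map
in (v). Assuming (v), dilate $T:V_1\rightarrow B(N,H)$ to
$\C\otimes_{h\A}V_1$, and transfer it to the range of $j$ at the cost of a
factor $K$. Then extend it by injectivity over $\C$, and restrict to $V_2$.
Assuming (iii), choose a completely isometric $\C$-module map
$S:\C\otimes_{h\A}V_1\rightarrow B(N,H)$. Extend $S|_{V_1}$ to $V_2$ and
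dilate, obtaining $\tilde S$ with $\Vert\tilde S\Vert_{cb}\le K$. By
uniqueness $\tilde Sj=S$, which gives (v).

(ii) $\Leftrightarrow$ (vi). The graph of a matrix over the commutant is a
submodule, so (ii) implies (vi). Conversely, let $V\subset H$ be a submodule.
The operator $(\xi,\eta)\mapsto(0,\xi)$ on $V\oplus H$ commutes with $\A$.
Lemma \ref{range} gives a module projection onto its range $0\oplus V$, of
norm at most $K$. Restrict this to $0\oplus H$.

(ii) $\Rightarrow$ (vii). Let $\M$ be the commutant of $\A$ on $H$, so that
$g(\M)\le K$. Take idempotents $f_i\in\M$ onto $V_i$, and replace $f_i$ by
$f_if_{i+1}\cdots f_n$. The differences $e_i=f_i-f_{i-1}$ then form a system
as in \S3. By the Hahn--Banach theorem and Theorem \ref{weyl}, the distance
from $\sum t_ie_i$ to the weak* closed space $\sum_{i<j}e_i\M e_j$ is at most
$\hat K$. The distance is attained, and this gives $u$.

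(vii) $\Rightarrow$ (ii). Take $n=2$ and $t=(1,-1)$. Then $(1+u)/2$ is an
idempotent onto $V_1$, of norm at most $K$.

Finally, we have seen that $g(\A)=1$ for a C$^*$-algebra. If $g(\A)=1$ and
$a\in\A$, then the orthogonal projection onto the graph of $a$ lies in
$M_2(\A^{**})$. Its top right entry is $(1+a^*a)^{-1}a^*$. Replace $a$ by
$ta$, divide by $t$, and let $t\rightarrow0$. We obtain
$a^*\in\A^{**}\cap\C=\A$.
\end{proof}

Condition (vii) compares a module with the graded module of a chain.

\begin{corollary}\label{bessel}
Let $g(\A)\le K$, let $0=V_0\subset\cdots\subset V_n=H$ be Hilbert
$\A$-modules, and let $G$ be the Hilbert space direct sum of the quotients
$V_i/V_{i-1}$. There are module isomorphisms $T:H\rightarrow G$ and
$S:G\rightarrow H$, each of norm at most $K\hat K$, which preserve the two
chains and induce the identity on each quotient.
\end{corollary}

\begin{proof}
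For $\epsilon\in\{-1,1\}^n$ let $u_\epsilon$ be given by (vii) with
$t=\epsilon$. Put $a_i=\E(\epsilon_iu_\epsilon)$, where $\E$ is the average
over $\epsilon$. Then $a_i$ preserves the chain and induces the identity on
$V_i/V_{i-1}$. By Bessel's inequality, the column and the row with entries
$a_i$ have norm at most $\hat K$. Let $f_i$ be module projections onto $V_i$
of norm at most $K$. Define
$$T\xi=(f_ia_i\xi+V_{i-1})_i,\qquad
S\bigl((\xi_i+V_{i-1})_i\bigr)=\sum_ia_i(1-f_{i-1})\xi_i .$$
These maps satisfy the norm bound, preserve the chains, and induce the
identity on the quotients. The last two properties make them invertible.
\end{proof}

\noindent{\bf Remarks.} 1) If submodules of Hilbert $\A$-modules always have
invariant complements, then a direct sum argument shows that (ii) holds for
some $K$. So every unital total reduction algebra is boundedly regular, and so
is the unitization of every amenable operator algebra. By \cite{CFO}, a
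boundedly regular algebra need not be isomorphic to a C$^*$-algebra.

2) Condition (i) passes immediately to quotients and ultraproducts. By Lemmas
\ref{dense} and \ref{bidual} it also passes to closures of increasing unions.
Hence so does each condition of Theorem \ref{main}, with the same $K$.

\section{Homomorphisms and Grothendieck's inequality.}

Condition (i) serves as a substitute for functional calculus. Our first
illustration concerns homomorphisms. Bounded homomorphisms on C$^*$-algebras
have closed range (\cite{Cl}; compare \cite[Theorem 3.1]{B}). The same is true
in our setting.

\begin{theorem}\label{closed}
Let $\A$ be boundedly regular, and let $\theta$ be a bounded homomorphism from
$\A$ into any Banach algebra. Then
$$\dist(a,\ker\theta)\le4\,g(\A)^2\,\Vert\theta\Vert\,\Vert\theta(a)\Vert,
\qquad a\in\A.$$
In particular $\theta$ has closed range.
\end{theorem}

\begin{proof}
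Let $K>g(\A)$. We may assume that $\delta=\Vert\theta(a)\Vert>0$. Put
$t_j=2^{1-j}K\Vert\theta\Vert\delta$ and $a_0=a$. Given $a_j$, choose $h_j$ by
Lemma \ref{scale} with $t=t_j$, and put $a_{j+1}=a_jh_ja_j$. If
$\Vert\theta(a_j)\Vert\le2^{-j}\delta$, then
$$\Vert\theta(a_{j+1})\Vert\le\Vert\theta\Vert\,\frac{K}{t_j}\,4^{-j}\delta^2
=2^{-j-1}\delta .$$
Also $\Vert a_{j+1}-a_j\Vert\le Kt_j$. So $(a_j)$ converges to an element of
$\ker\theta$, at distance at most $K\sum_jt_j=4K^2\Vert\theta\Vert\delta$ from
$a$.
\end{proof}

This gives a form of Kaplansky's density theorem.

\begin{corollary}
Let $\A$ be boundedly regular with c.a.i., and let $\theta$ be a nondegenerate
completely contractive representation of $\A$. Every contraction in
$\theta(\A)''$ is a weak* limit of elements $\theta(a)$ with
$\Vert a\Vert\le4g(\A)^2$.
\end{corollary}

\begin{proof}
Extend $\theta$ weak* continuously to $\A^{**}$. By Theorem \ref{closed} and
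Lemma \ref{bidual} the range $\M$ is norm closed, and hence weak* closed.
Clearly $g(\M)\le g(\A)$, so that $\M=\theta(\A)''$ by Proposition \ref{kg}.
The kernel is weak* closed, so a contraction in $\M$ has a preimage of norm at
most $4g(\A)^2$. Now apply Goldstine's theorem.
\end{proof}

Next we extend the little Grothendieck inequality of Pisier and Haagerup
\cite{Pi,Ha}. The scheme of truncating and iterating is that of Haagerup and
Musat \cite{HM}. We replace their spectral truncation by $a\mapsto a-aha$. We
have no small $L^2$ bound for the error, but its Rademacher coefficients are
small, and that suffices. For $x=(x_1,\dots,x_n)$ in $\A$, write
$$|x|=\max\Bigl\{\Bigl\Vert\sum x_i^*x_i\Bigr\Vert^{1/2},\
\Bigl\Vert\sum x_ix_i^*\Bigr\Vert^{1/2}\Bigr\}.$$

\begin{theorem}\label{gt}
Let $\A$ be boundedly regular. Every bounded linear map $u$ from $\A$ into a
Hilbert space satisfies
$$\sum_i\Vert u(x_i)\Vert^2\le48\,g(\A)^4\,\Vert u\Vert^2\,|x|^2 .$$
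Moreover, the dual Banach space of $\A$ has cotype 2.
\end{theorem}

\begin{proof}
Let $K>g(\A)$ and $|x|\le1$. We shall find $F:\{-1,1\}^n\rightarrow\A$ with
\begin{equation}\label{lift}
\E(\epsilon_iF)=x_i\quad\mbox{for all }i,\qquad
\sup_\epsilon\Vert F(\epsilon)\Vert\le4\sqrt3\,K^2 .
\end{equation}
Put $a(\epsilon)=\sum\epsilon_ix_i$. For each $\epsilon$ choose $h(\epsilon)$
by Lemma \ref{scale}, with $t=2\sqrt3K$. Let $y_i=\E(\epsilon_i\,aha)$.

Take vectors with $\Vert\zeta\Vert\le1$ and $\sum\Vert\kappa_i\Vert^2\le1$,
and put $\kappa(\epsilon)=\sum\epsilon_i\kappa_i$. Then
$\E\Vert a\zeta\Vert^2\le1$, and
$$\E\Vert a^*\kappa\Vert^2=\Bigl\Vert\sum_ix_i^*\kappa_i\Bigr\Vert^2
+\sum_{i<j}\Vert x_i^*\kappa_j+x_j^*\kappa_i\Vert^2\le3 .$$
Hence
$$\Bigl|\sum_i\langle y_i\zeta,\kappa_i\rangle\Bigr|
=|\E\langle ha\zeta,a^*\kappa\rangle|\le\sqrt3\,K/t=\tfrac12 .$$
This bounds the norm of the column $(y_i)$. The row is bounded in the same
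way, by taking adjoints. So $|y|\le\frac12$. The function $a-aha$ is bounded
by $2\sqrt3K^2$, and its Rademacher coefficients are $x_i-y_i$. Repeating the
construction with $y$, and summing a geometric series, gives (\ref{lift}).

By Bessel's inequality,
$\sum\Vert u(x_i)\Vert^2\le\E\Vert u(F)\Vert^2\le48K^4\Vert u\Vert^2$. For
bounded functionals $\psi_i$ on $\A$, (\ref{lift}) also gives
$$\Bigl|\sum\psi_i(x_i)\Bigr|\le4\sqrt3\,K^2\;
\E\Bigl\Vert\sum\epsilon_i\psi_i\Bigr\Vert .$$
Taking the supremum over $\sum\Vert x_i\Vert^2\le1$ yields the cotype 2
inequality.
\end{proof}

\vspace{4 mm}

\noindent{\bf Final remark.} By Theorem \ref{dual}, Gifford's question for
weak* closed algebras asks whether the single condition $g(\M)<\infty$ forces
$\M$ to be similar to a von Neumann algebra. A positive answer would allow one
to take $S=T^{-1}$ in Corollary \ref{bessel}, with bounds independent of the
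chain. Our argument bounds $S$ and $T$ separately, and does not give this. It
seems a natural next case to decide.

\end{document}
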